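\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title{The deconfinement transition in softly broken super Yang-Mills theory:\\ analytic results for all gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the global minima of the monopole-instanton and bion potential of $\mathcal N=1$ super Yang-Mills theory on $\R^3\times\Sone$ with a small gaugino mass. For every simple gauge group $G\neq SU(2)$ and every $\theta$, we prove that the deconfinement transition is first order and that the critical mass decreases strictly on $0\le\theta\le\pi$. The dimensionless critical mass is $(48/\dim G)\cos(\theta/h)$, up to an explicitly bounded error that is exponentially small in the dual Coxeter number $h$. For $h\ge18$ we also determine the deconfined phase. It has exactly $|Z(G)|$ ground states, has no further transition, and preserves $CP$ at $\theta=\pi$. We compute the one-instanton shift of the critical mass and the large-$N$ discontinuity of the Polyakov loop. The latter decreases with $\theta$, reversing the trend seen at low rank.
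\end{abstract}

\section{Introduction, summary, and outlook}

Deconfinement in four-dimensional gauge theory can rarely be followed at weak coupling. One setting where it can is super Yang-Mills theory on a small circle with a light gaugino. The effective potential there is known for every gauge group. It is a non-convex function of $2\,\mathrm{rank}(G)$ variables, however, and the phase diagram has mostly been obtained numerically, one group at a time. In this paper we treat the minimization analytically.

\subsection{Softly broken SYM and the continuity conjecture}

Let SYM$^*$ denote $\mathcal N=1$ super Yang-Mills theory with gaugino mass $m$ on $\R^3\times\Sone$. The circle has radius $R$, the gaugino is periodic, and the gauge group $G$ is simple and simply connected. At small $R$ the theory abelianizes, leaving the holonomy and the dual photons as light bosons. Their potential has two competing parts. Bions favor the supersymmetric holonomy, while monopole-instantons, whose zero modes are lifted by $m$, push away from it \cite{DHK,Unsal,AU,PSU1}. The relative strength of the second part is $c_m\sim m/(R^2\Lambda^3)$, where $\Lambda$ is the strong scale.

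At a critical value $c_m=c_{\rm cr}$ there is a quantum phase transition. Poppitz, Sch\"afer and \"Unsal \cite{PSU1,PSU2} conjectured that it connects continuously, as $m\to\infty$, to thermal deconfinement in pure Yang-Mills theory. See \cite{Notes} for a review.

\subsection{Review of previous results on the transition}

For $SU(2)$ the transition is second order and can be treated by hand \cite{PSU1}. First-order transitions were found numerically for a range of $SU(N)$ groups and for $G_2$ in \cite{PSU2}. Anber \cite{Anber} studied the $\theta$-dependence for $SU(N)$ up to $N=8$.

Anber, Poppitz and Teeple \cite{APT} derived the potential for general $G$. They minimized it numerically for the exceptional groups and for the classical groups up to $Sp(12)$ and $Spin(16)$. Each transition was first order. Wherever the $\theta$-dependence was computed, $c_{\rm cr}$ decreased with $\theta$ and the jump of the Polyakov loop increased, in line with lattice results \cite{DN1,DN2}.

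The closest later work is by Chen, Fukushima, Nishimura and Tanizaki \cite{CFNT}. At $\theta=\pi$, an anomaly forbids $SU(N)$ theories from restoring $CP$ before they deconfine \cite{GKKS}. Ref.~\cite{CFNT} found numerically that the two transitions coincide, except for $SU(2)$, and also considered the other simple groups. Its Appendix B computes the $SU(N)$ transition analytically at large $N$. We therefore claim no priority for the $N=\infty$ limit of the $SU(N)$ critical mass or vacuum.

We are not aware of an earlier formula for $c_{\rm cr}$ valid for general $G$ with a controlled error. Nor do we know of a proof, for all ranks, of the order of the transition or of its monotonicity in $\theta$.

\subsection{Outline and summary}\label{sec:summary}

Throughout, $G\ne SU(2)$ and $|\theta|\le\pi$. We normalize $c_m$ as in \cite{APT}, and ``ground state'' means a global minimum of their potential, Eq.~\eqref{V} below. We write $h\ge3$ for the dual Coxeter number ($c_2$ in \cite{APT}) and set
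\begin{equation}\label{delta}
n=h-1,\qquad \delta=\frac{n^n}{4^n\,n!}<\frac{(e/4)^n}{\sqrt{2\pi n}},\qquad t=\frac{\dim G}{48}\,c_m .
\end{equation}
Section~\ref{sec:potential} rewrites the potential in variables in which it is quadratic. The main results are then derived in two stages.

\subsubsection{The critical mass, the order of the transition, and $\theta$-dependence}

In Section~\ref{sec:critical} we prove the following for all $G\neq SU(2)$.

\medskip\noindent\textbf{Result I.} \emph{There is a value $c_{\rm cr}(\theta)$ below which every ground state lies at a vacuum of the massless theory, and above which none does. It obeys}
\begin{equation}\label{main}
\boxed{\;(1-2\delta)\cos\frac\theta h\;\le\;\frac{\dim G}{48}\,c_{\rm cr}(\theta)\;<\;\min\Big\{1,\ \cos\frac\theta h+2\delta\Big\}.\;}
\end{equation}

\noindent\textbf{Result II.} \emph{The transition is first order at every $\theta$. The even function $\log c_{\rm cr}(\theta)$ is strictly concave on $[-\pi,\pi]$. In particular, $c_{\rm cr}$ decreases strictly on $[0,\pi]$.}

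\medskip
For $E_8$, for example, \eqref{main} gives $c_{\rm cr}(0)=6/31$ to about two parts in a million.

\subsubsection{The deconfined phase and large $N$}

Section~\ref{sec:deconfined} treats the groups with $h\ge18$. These are $SU(N\ge18)$, $Sp(2N\ge34)$, $Spin(N\ge20)$, $E_7$ and $E_8$. With $\bm\rho$ the Weyl vector, $\bm w_a$ the fundamental weights and $k_a$ the dual Kac labels, define
\begin{equation}\label{qdef}
q_a=\frac{24}{\dim G}\,\frac{\bm\rho\cdot\bm w_a}{k_a},\qquad
\epsilon_G=\prod_{a\ge1}q_a^{-k_a},\qquad I=\epsilon_G\,t^{-h}e^{i\theta}.
\end{equation}
We will see that $\epsilon_G\le\delta$, and that $I$ acts as the fugacity of a four-dimensional instanton.

\medskip\noindent\textbf{Result III.} \emph{Let $h\ge18$ and $c_m>c_{\rm cr}(\theta)$. There are exactly $|Z(G)|$ ground states, permuted freely by the center. They depend analytically on $c_m$ and $\theta$, and each is $CP$ invariant at $\theta=\pi$. Their energy is}
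\begin{equation}\label{Edec}
V_{\min}=-h\,c_m\,t\,\big(1+\re I+\mathcal R\big),\qquad |\mathcal R|\le17\,n^2|I|^2 .
\end{equation}
\emph{Uniformly in $G$ and $\theta$, the critical mass is}
\begin{equation}\label{ccrinst}
c_{\rm cr}(\theta)=\frac{48}{\dim G}\cos\frac\theta h\,\Big[1-\frac{\epsilon_G\cos\theta}{\cos^h(\theta/h)}+O(h^2\epsilon_G^2)\Big].
\end{equation}

Thus the coincidence of deconfinement and $CP$ restoration observed in \cite{CFNT} holds for all these groups. Result III also gives the jump of the Polyakov loop in closed form. For $SU(N)$ and $Sp(2N)$ at large $N$, the jump at $\theta\ne0$ is \emph{smaller} than at $\theta=0$. Its growth with $\theta$, which appeared to be common to all groups in \cite{APT}, does not persist at high rank.

\subsection{Outlook: what is established and what is not}

Holland, Pepe and Wiese \cite{HPW} argued that the size of the gauge group, more than its center, governs thermal deconfinement. Eq.~\eqref{main} is a quantitative counterpart in SYM$^*$: at $\theta=0$, up to exponentially small terms, $c_{\rm cr}$ depends only on the number of gluons.

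Our statements concern the potential at leading order in the gauge coupling $g$. As in \cite{APT}, we omit the perturbative holonomy potential and the loop corrections to the K\"ahler metric, and we take $g\to0$ before any large-$N$ limit. We have not proved Result III for the finitely many groups with $h\le17$. The continuity conjecture itself is not addressed.

\section{SYM$^*$ on $\R^3\times\Sone$: the potential in monopole variables}\label{sec:potential}

Let $r$ be the rank, and let $\bm\alpha_a^*$, $a=0,\dots,r$, be the affine and simple co-roots. Long roots have length squared $2$. Then $k_0=1$, $\sum_ak_a=h$ and $\sum_ak_a\bm\alpha^*_a=0$. The holonomy is displaced from its supersymmetric value by $g^2\bm b/4\pi$. The dual photons $\bm\sigma'$ are periodic under $2\pi$ times the weight lattice. In units of the bion amplitude, the potential of \cite{APT} is
\begin{equation}\label{V}
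V=\Big|\sum_{a=0}^rk_aM_a\bm\alpha_a^*\Big|^2-c_m\re\sum_{a=0}^rk_aM_a,\qquad
M_a=e^{-\bm\alpha_a^*\cdot\bm b+i\bm\alpha_a^*\cdot\bm\sigma'+i\psi},\quad\psi\equiv\frac\theta h .
\end{equation}
The $h$ branches of \cite{APT} differ by shifts of $\bm\sigma'$, so minimizing over $\bm\sigma'$ includes all of them.

\subsection{The field space and its symmetries}

The monopole amplitudes $M_a$ identify the field space with
\begin{equation}
\cM_\theta=\Big\{M\in\mathbb C^{r+1}:\ \prod_aM_a^{k_a}=e^{i\theta}\Big\}.
\end{equation}
The vacua of the massless theory are its $h$ \emph{constant} points, $M_a=e^{i(\theta+2\pi u)/h}$ with $u$ an integer.

At $\theta=0$ and $\pi$, $CP$ acts by complex conjugation. The center permutes the $M_a$ by symmetries of the affine Dynkin diagram \cite{AU,AP}. We call the nodes in the orbit of node $0$ \emph{special}. There are $|Z(G)|$ of them, and the center permutes them freely.

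\subsection{Completing the square}

Set $\bm w_0=0$ and define
\begin{equation}
\av M=\frac1h\sum_ak_aM_a,\quad
\bm p(M)=\frac{|\bm\rho|}{2h}\sum_ak_aM_a\bm\alpha_a^*,\quad
\|M\|=|\bm p(M)|,\quad
\bm\eta_a=\frac{\bm\rho-h\bm w_a/k_a}{|\bm\rho|}.
\end{equation}
The seminorm $\|M\|$ vanishes only on constants. By the Freudenthal--de Vries formula $\bm\rho^2=h\dim G/12$ \cite{FdV},
\begin{equation}\label{F}
V=-h\,c_mF,\qquad F(M)=\re\av M-\frac{\|M\|^2}{t}.
\end{equation}
Ground states are the global maxima of $F$ on $\cM_\theta$.

From $\bm\rho\cdot\bm\alpha_b^*=1-h\delta_{b0}$ and $\bm w_a\cdot\bm\alpha_b^*=\delta_{ab}-k_a\delta_{b0}$ we obtain
\begin{equation}\label{eta}
\av M-M_a=2\,\bm\eta_a\cdot\bm p(M).
\end{equation}
We can therefore complete the square at any node:
\begin{equation}\label{square}
F=\re M_a+t\,\bm\eta_a^2-\frac1t\,\big|\bm p(M)-t\bm\eta_a\big|^2 .
\end{equation}
The numbers \eqref{qdef} can be written $q_a=2-2\bm\eta_0\cdot\bm\eta_a$. Since $\sum_ak_a\bm\eta_a=0$, they satisfy $q_0=0$, $\av q=2$, $\bm p(q)=\bm\eta_0$ and $\|q\|=1$. At node $0$, Eq.~\eqref{square} becomes
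\begin{equation}\label{square0}
F=\re M_0+t-\frac{\|M-tq\|^2}{t}.
\end{equation}

This identity explains Result I. If $M_a\approx tq_a$ for $a\ge1$, the constraint can be met with a tiny $M_0$, and $F\approx t$. The best constant point has $F=\cos\psi$. The two values cross at $t\approx\cos\psi$. What has to be shown is that no other configuration does better.

\subsection{The bion energy and the spread of the monopole amplitudes}

For real $X=(X_a)$, list each $X_a$ exactly $k_a$ times and sort the list as $y_0\le\dots\le y_n$. We say that $X$ \emph{dominates} a list $p_0,\dots,p_n$ if $y_0+\dots+y_j\ge p_0+\dots+p_j$ for every $j$. In that case
\begin{equation}\label{karamata}
\sum_ak_af(X_a)\ge\sum_{i}f(p_i)
\end{equation}
for every smooth increasing concave $f$. If the two totals agree, $f$ need not be increasing. This is the standard majorization inequality \cite{MOA}. It follows on summing $f(p_i)-f(y_i)\le f'(y_i)(p_i-y_i)$ by parts.

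The group theory we need consists of two facts, both proved in Appendix~\ref{app:dynkin}. The first is that, for any $s\ge\|X\|$,
\begin{equation}\label{dom}
X\ \text{dominates the arithmetic progression}\ \ \av X+2s\,x_i,\qquad x_i\equiv-1+\frac{2i}{n},\quad i=0,\dots,n.
\end{equation}
The second is that
\begin{equation}\label{etabound}
\bm\eta_a^2=1\ \ \text{at special nodes},\qquad \bm\eta_a^2\le1-\frac1h\ \ \text{at all other nodes}.
\end{equation}

Apply \eqref{dom} to $X=q$, whose smallest entry is $q_0=0$. The remaining $n$ entries dominate $4i/n$, $i=1,\dots,n$. Hence, with $a\ge1$ throughout,
\begin{equation}\label{qbounds}
q_a\ge\frac4n,\qquad \epsilon_G\le\delta,\qquad \sum_{a}\frac{k_a}{\sqrt{q_a}}\le n,\qquad \sum_{a}\frac{k_a}{q_a}\le\frac{n^2}4 .
\end{equation}

\section{The critical mass and the order of the transition}\label{sec:critical}

On $\cM_\theta$ some $|M_a|$ is at most $1$. Eqs.~\eqref{eta} and \eqref{etabound} then give $|\av M|\le1+2\|M\|$, and $|M_b|\le1+4\|M\|$ for all $b$. The sets $\{F\ge\text{const}\}$ are therefore compact, and ground states exist.

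Write $M=e^{i\psi}\tilde M$ with $\tilde M\in\cM_0$, and define
\begin{equation}\label{H}
H(\psi)=\sup_{\tilde M\in\cM_0\ \text{nonconstant}}\frac{\re\big[e^{i\psi}(\av{\tilde M}-1)\big]}{\|\tilde M\|^2},\qquad t_{\rm cr}=\frac1{H(\psi)} .
\end{equation}
For $t<t_{\rm cr}$ every nonconstant $M$ has $F<\cos\psi$. For $t>t_{\rm cr}$ some $M$ has $F>\cos\psi$. Thus $c_{\rm cr}=48\,t_{\rm cr}/\dim G$ is the threshold of Result I. Complex conjugation shows that it is even in $\theta$.

\subsection{The lower bound}

We show that any nonconstant $M\in\cM_\theta$ obeys
\begin{equation}\label{apriori}
\Phi\equiv F(M)\ge\cos\psi\quad\Longrightarrow\quad t>(1-2\delta)\,\Phi .
\end{equation}
This implies the lower bound in \eqref{main}.

We first eliminate the dual photons. Let $X=\re M$, and suppose that all $X_a>0$. The phases $\varphi_a\in(-\pi/2,\pi/2)$ of the $M_a$ satisfy $h\av\varphi\equiv\theta$ mod $2\pi$, so $|\av\varphi|\ge|\psi|$. Since $\log\cos$ is concave,
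\begin{equation}\label{phases}
\prod_aX_a^{k_a}=\prod_a(\cos\varphi_a)^{k_a}\le\cos^h\av\varphi\le\cos^h\psi .
\end{equation}

Now assume, contrary to \eqref{apriori}, that $\tau\equiv t/\Phi\le1-2\delta$. Put $y=\|M\|^2/(t\Phi)>0$. Then $\av X=\Phi(1+y)$ and $\|X\|\le\|M\|=\Phi\sqrt{\tau y}$. By \eqref{dom}, $X$ dominates the positive list $\Phi(1+y+2\sqrt{\tau y}\,x_i)$. In particular $X$ is positive. Appendix~\ref{app:product} proves that
\begin{equation}\label{product}
\prod_{i=0}^n\big(1+y+2\sqrt{\tau y}\,x_i\big)\ge1+y^h\qquad\text{for } y>0,\ \ 0<\tau\le1-2\delta .
\end{equation}
Taking $f=\log$ in \eqref{karamata} gives $\prod_aX_a^{k_a}>\Phi^h\ge\cos^h\psi$. This contradicts \eqref{phases}.

\subsection{The upper bound}

We use trial configurations $M_a=\lambda q_a+z$ with $\lambda>0$. They lie in $\cM_\theta$ when
\[
P(z)\equiv z\prod_{a\ge1}(\lambda q_a+z)^{k_a}=e^{i\theta}.
\]
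At $\theta=0$ and $\lambda=t=1$ there is a root $z>0$. Eq.~\eqref{square0} then gives $F=1+z>1$, so
\begin{equation}\label{less1}
t_{\rm cr}(0)<1 .
\end{equation}

For general $\theta$, suppose that $0<\varrho<4\lambda/n$ and
\begin{equation}\label{rouche}
\varrho\prod_{i=1}^n\Big(\frac{4\lambda i}n-\varrho\Big)>1 .
\end{equation}
By \eqref{karamata}, $|P|>1$ on the circle $|z|=\varrho$. Since $P(0)=0$, Rouch\'e's theorem provides a solution of $P=e^{i\theta}$ inside that circle. Therefore
\begin{equation}\label{trial}
\max F>t-\varrho-\frac{(\lambda-t)^2}{t}.
\end{equation}
For $t=\cos\psi+2\delta$, Appendix~\ref{app:trial} gives $\lambda$ and $\varrho$ that satisfy \eqref{rouche} and $\varrho+(\lambda-t)^2/t\le2\delta$. At this $t$ we have $\max F>\cos\psi$, and so $t_{\rm cr}<\cos\psi+2\delta$.

\subsection{The order of the transition}

Near a constant point $M_a=e^{i\varphi}$, write $M_a=e^{i\varphi+\xi_a}$ with $\av\xi=0$. Then
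\[
F=\cos\varphi+\tfrac12\re\big(e^{i\varphi}\av{\xi^2}\big)-\|\xi\|^2/t+O(\xi^3).
\]
Every constant point is a strict local maximum as long as
\begin{equation}
t<t_*\equiv\min_{X\ne0\ \text{real},\ \av X=0}\frac{2\|X\|^2}{\av{X^2}}=\frac{\lambda_1\dim G}{24}.
\end{equation}
Here $\lambda_1$ is the smallest eigenvalue of $\sum_ak_a\,\bm\alpha_a^*\otimes\bm\alpha_a^*$. This limit of metastability does not depend on $\theta$, as was noted for $SU(N)$ in \cite{Anber}.

\emph{If $t_{\rm cr}<t_*$, the transition is first order.} Indeed, as $t\downarrow t_{\rm cr}$ the ground states stay outside a fixed neighborhood of the constant points. By compactness they accumulate at a nonconstant ground state $M$ at $t_{\rm cr}$, which attains the supremum in \eqref{H}. The slope $d(\max F)/dt$ jumps from zero to at least $\|M\|^2/t_{\rm cr}^2$.

We now check this criterion at $\theta=0$. For $\av X=0$, Eqs.~\eqref{karamata} and \eqref{dom} with $f(y)=-y^2$ give
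\[
\av{X^2}\le\frac{4\|X\|^2}{h}\sum_ix_i^2=4\|X\|^2\,\frac{n+2}{3n},\qquad\text{so}\qquad t_*\ge\frac{3n}{2(n+2)} .
\]
For $h\ge5$ this is at least $1$, and \eqref{less1} applies. Five groups remain:
\[
\begin{array}{c|ccccc}
 & SU(3)&SU(4)&Sp(6)&G_2&Sp(4)\\\hline
\lambda_1&3&2&4-2\sqrt2&6-2\sqrt3&2\\
t_*&1&5/4&1.02\ldots&1.47\ldots&5/6
\end{array}
\]
Eq.~\eqref{less1} settles the first four. For $Sp(4)$, inserting $\tilde M=(\frac13,\frac32,2)$ in \eqref{H} gives $t_{\rm cr}(0)\le\frac{29}{36}<\frac56$. Hence $t_{\rm cr}(0)<t_*$ for all $G\ne SU(2)$.

\subsection{The $\theta$-dependence}

The $\theta$-dependence is controlled by holomorphy, through an argument in the spirit of Hadamard's three-lines theorem.

First, $H$ is continuous on $|\psi|\le\pi/h$. To see this, replace $e^{i\psi}$ in \eqref{H} by a point of the chord joining $e^{\pm i\pi/h}$. The result is a supremum of affine functions on the chord, and it is finite by \eqref{apriori}. A finite, convex, lower semicontinuous function on a closed interval is continuous.

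Next, let $|\psi|<\pi/h$ and $H(\psi)>1/t_*$. We claim that $\log H(\psi')-\beta\psi'$ cannot have a local maximum at $\psi'=\psi$, for any real $\beta$.

Suppose it does. The supremum \eqref{H} is attained at some $\tilde M_b=1+A+u_b$, with $\av u=0$ and $A\ne0$. Consider the nearby configurations $1+A'+\mu u_b$. They belong to $\cM_0$ when
\begin{equation}\label{curve}
\prod_b(1+A'+\mu u_b)^{k_b}=1 .
\end{equation}
This equation is monic in $A'$. By Puiseux's theorem it has a holomorphic local solution $\mu=1+s^l$, $A'=A'(s)$, with $A'(0)=A$ and $l$ a positive integer. Use this configuration as a trial point in \eqref{H} at the angle $\psi'=\psi-\im\log(A'/A)$. We find
\[
\big[\log H(\psi')-\beta\psi'\big]-\big[\log H(\psi)-\beta\psi\big]\ \ge\ \re\Big[(1-i\beta)\log\frac{A'}A-2\log\mu\Big].
\]
The left side is nonpositive for small $s$. The bracket on the right is holomorphic and vanishes at $s=0$, so by the maximum principle it vanishes identically. Writing $\mu=e^{(1-i\beta)x}$, we get $A'=Ae^{2x}$, and \eqref{curve} becomes
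\[
\prod_b\big(1+Ae^{2x}+e^{(1-i\beta)x}u_b\big)^{k_b}=1 .
\]
This holds near $x=0$, and hence for all complex $x$. But the left side diverges as $x\to+\infty$. The claim follows.

A continuous function that has no local maximum after the subtraction of any linear function is strictly convex. Let $(-\psi_1,\psi_1)$, with $\psi_1\le\pi/h$, be the largest such interval on which $H>1/t_*$. It is nonempty because $t_{\rm cr}(0)<t_*$. On it $\log H$ is even and strictly convex, so $H(\psi_1)>H(0)>1/t_*$. By continuity this forces $\psi_1=\pi/h$.

Thus $t_{\rm cr}(\theta)<t_*$ for all $\theta$, and $\log t_{\rm cr}$ is strictly concave. This proves Result II. With \eqref{less1} it also gives $t_{\rm cr}(\theta)<1$, which completes Result I.

\section{The deconfined phase, center symmetry, and $CP$}\label{sec:deconfined}

\subsection{The ground states for $h\ge18$}

Parametrize the fields as
\begin{equation}\label{param}
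M_a=t\,(q_a+v_a+\zeta),\qquad v_0=0 .
\end{equation}
Eq.~\eqref{square0} and the constraint become
\begin{equation}\label{reduced}
\frac Ft=1+\re\zeta-\|v\|^2,\qquad
\zeta=I\prod_{a\ge1}\Big(\frac{q_a}{q_a+v_a+\zeta}\Big)^{k_a}.
\end{equation}
In this form the problem depends on $c_m$ and $\theta$ only through $I$. For $h\ge18$ and $t\ge t_{\rm cr}$, Appendix~\ref{app:dec} establishes two statements.
\begin{enumerate}
\item[(a)] After a center transformation, every nonconstant ground state has $\|v\|<1/(2n)$ and $\re\zeta\ge-5\delta$.
\item[(b)] For $\|v\|\le1/(2n)$, the constraint has exactly one solution $\zeta(v)$ with $\re\zeta\ge-5\delta$. It is holomorphic in $v$ and $I$, and
\begin{equation}\label{zetabounds}
|\zeta|\le3.1\,|I|,\qquad|\zeta'|\le7.5\,n|I|,\qquad|\zeta''|\le1.2,\qquad|\zeta(0)-I|\le2.5\,n^2|I|^2 .
\end{equation}
Primes denote derivatives with respect to $v$ along any direction of unit norm. Also, $|M_0|<|M_a|$ for all $a\ge1$.
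\end{enumerate}

Result III follows from these. Because $|\zeta''|<2$, the function $\re\zeta(v)-\|v\|^2$ has a negative definite Hessian throughout the ball. Its maximum is therefore unique, and by (a) it is interior. The implicit function theorem makes it real-analytic in $I$.

Each ground state above $t_{\rm cr}$ singles out one special node, namely the one where $|M_a|$ is smallest. There is exactly one ground state for each special node. Hence there are $|Z(G)|$ of them, and the center is completely broken.

At $\theta=\pi$ the fugacity $I$ is real, so complex conjugation preserves \eqref{reduced}. The unique maximum must then be real, and $CP$ is unbroken. Below $t_{\rm cr}$, on the other hand, $CP$ exchanges the two ground states $M_a=e^{\pm i\pi/h}$.

At the maximum $2\|v\|\le7.5\,n|I|$. The value there exceeds $\re\zeta(0)$ by at most $(7.5\,n|I|)^2/4$. Together with the last bound in \eqref{zetabounds}, this gives \eqref{Edec}. Setting $F=\cos\psi$ gives \eqref{ccrinst}.

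The $\theta$-dependence of the energy thus changes from $\cos(\theta/h)$ to the dilute-instanton form $\cos\theta$, with an exponentially small coefficient. The fall of $c_{\rm cr}$ with $\theta$ comes almost entirely from the confined side. This realizes the large-$N$ argument of D'Elia and Negro \cite{DN1}. We also note that $\re\av M$, and with it $\partial V_{\min}/\partial c_m$, doubles at the transition, up to $O(h\epsilon_G)$.

\subsection{The unitary, symplectic and orthogonal groups at large $N$}

From \eqref{qdef},
\begin{align}
SU(N):&\quad q_a=\frac{12\,a(N-a)}{N^2-1},& \epsilon_G&=\frac{1}{[(N-1)!]^2}\Big(\frac{N^2-1}{12}\Big)^{N-1},\\
Sp(2N):&\quad q_a=\frac{6\,a(2N+1-a)}{N(2N+1)},& \epsilon_G&=\frac1{(2N)!}\Big(\frac{N(2N+1)}{6}\Big)^{N}.
\end{align}
In both cases $\epsilon_G$ falls as $(e^2/12)^N$, up to a power of $N$.

\subsubsection*{The critical radius}

By \eqref{main}, $h^2c_{\rm cr}$ tends to $48$, $24$ and $96$ for $SU$, $Sp$ and $Spin$, respectively. These differences disappear in physical units. The monopole and bion amplitudes of \cite{APT} give
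\[
c_m=\frac{K\,\upsilon_G}{(hR)^2},\qquad \upsilon_G=\prod_{a=0}^r\Big(\frac{k_a\bm\alpha_a^2}{2}\Big)^{k_a/h},
\]
where the $\bm\alpha_a$ are the roots and $K$ depends only on $m$, $\Lambda$ and the 't~Hooft coupling. For the three series $\upsilon_G$ equals $1$, $2^{-(h-2)/h}$ and $2^{(h-4)/h}$. Hence $R_{\rm cr}^2/K\to1/48$ for all three, as large-$N$ equivalence \cite{Lovelace,UY} would suggest.

\subsubsection*{The Polyakov loop and its $\theta$-dependence}

To first order in $g^2$, the jump of the Polyakov loop in a representation with weights $\bm\nu$ is \cite{APT}
\[
\Delta\Tr\Omega=i\,\frac{g^2}{4\pi}\sum_{\bm\nu}e^{2\pi i\bm\nu\cdot\bm\rho/h}\,\bm\nu\cdot\bm b,\qquad
\bm b=-\sum_{a\ge1}\bm w_a\log|M_a| .
\]
At the transition, \eqref{ccrinst}, \eqref{zetabounds} and \eqref{vbounds} give
\[
\sum_{a\ge1}\Big|\log\frac{|M_a|}{q_a\cos\psi}\Big|=O(h^2\epsilon_G).
\]
Summing over the weights of the fundamental representation, we find
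\begin{equation}\label{jump}
\frac{4\pi}{g^2}\,\Delta\Tr\Omega=\sum_{a\ge1}C_a\log\big(q_a\cos\psi\big)+O(h^3\epsilon_G),\qquad
C_a=\begin{cases}\dfrac{\sin^2(\pi a/N)}{\sin(\pi/N)},&SU(N),\\[2ex] \sum_{j=1}^a\sin(\pi j/h),&Sp(2N).\end{cases}
\end{equation}
For $SU(N)$ the imaginary part has cancelled between $a$ and $N-a$.

Let $d=N$ or $2N$ be the dimension of the representation. With $x=a/d$, both sums converge to the same integral:
\begin{equation}
\frac{4\pi}{g^2h}\,\frac{|\Delta\Tr\Omega|}{d}\ \to\ \frac1\pi\int_0^1\!dx\,\sin^2(\pi x)\log\big[12x(1-x)\big]
=\frac1\pi\Big[\frac{\log12}{2}-1+\frac{\mathrm{Si}(2\pi)}{2\pi}\Big]\approx0.149 .
\end{equation}
This replaces the tentative value $0.217$ that \cite{APT} extrapolated from low-rank symplectic groups.

Up to the exponentially small error, $\theta$ enters \eqref{jump} only through $(\sum_aC_a)\log\cos\psi$. The sum $\sum_aC_a$ equals $N/[2\sin(\pi/N)]$ for $SU(N)$ and $(h/2)\cot(\pi/2h)$ for $Sp(2N)$. Therefore
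\begin{equation}
\frac{4\pi}{g^2}\Big(|\Delta\Tr\Omega(\theta)|-|\Delta\Tr\Omega(0)|\Big)\ \to\
\begin{cases}-\theta^2/4\pi,&SU(N),\\ -\theta^2/2\pi,&Sp(2N).\end{cases}
\end{equation}
For any fixed $\theta\neq0$ and large enough $N$, the jump is reduced. The opposite sign found at low rank \cite{Anber,APT} must come from the corrections to the profile $q_a\cos\psi$, which are not small there.

\subsection{Exceptional groups and comparison with numerical results}

Table~\ref{tab} compares \eqref{main} with the published numerical values at $\theta=0$. Each value lies in our interval or within one unit of its last quoted digit. For $E_6$, Ref.~\cite{APT} gives $0.360$ in the text and $0.6153$ in a table, and our bounds exclude the former. The $\theta$-dependence also matches. For $E_6$ at $\theta=10\pi/12$, the leading formula gives $0.6008$, against the tabulated $0.601$.

\begin{table}[h]
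\centering
\begin{tabular}{|c|c|c|l|l|l|}\hline
$G$&$h$&$\dim G$&lower bound&upper bound&Ref.~\cite{APT}\\\hline
$Sp(4)$&3&10&3.6&4.8&3.8\\
$Spin(7)$&5&21&2.095&2.286&2.21\\
$Spin(16)$&14&120&0.3994&0.4&0.4\\\hline
$G_2$&4&14&2.946&3.429&3.174\\
$F_4$&9&52&0.9113&0.9231&0.922\\
$E_6$&12&78&0.6132&0.6154&0.6153\\
$E_7$&18&133&0.36080&0.36091&0.360\\
$E_8$&30&248&0.193547&0.193549&0.1936\\\hline
\end{tabular}
\caption{\label{tab}The bounds \eqref{main} on $c_{\rm cr}(0)$, rounded outward, and the numerical values of \cite{APT}.}
\end{table}

\section{Future directions}

\begin{enumerate}
\item The condition $h\ge18$ reflects the simple estimates of Appendix~\ref{app:dec}. The numerical results of \cite{APT,CFNT} suggest that the vacuum count and $CP$ restoration hold for all $h\ge3$. A proof for the remaining groups is still needed.
\item With both phases known explicitly, the $O(g^2)$ shift of $c_{\rm cr}$ should follow from first-order perturbation theory. This requires all corrections to the potential at that order, including those from the K\"ahler metric.
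\item Lattice simulations at imaginary $\theta$ and larger $N$ could test whether the $\theta$-dependence of the Polyakov loop jump also changes sign in pure Yang-Mills theory.
\end{enumerate}

\appendix

\section{An inequality on affine Dynkin diagrams}\label{app:dynkin}

Here we prove \eqref{dom} and \eqref{etabound}.

\subsection{Reduction to a network problem}

Since $\sum_ak_a\bm\alpha_a^*=0$, the bion potential of a real configuration is a sum over the links of the diagram:
\[
\cE(X)\equiv\frac{4h^2}{\bm\rho^2}\|X\|^2=\sum_{\text{links }ab}J_{ab}(X_a-X_b)^2,\qquad J_{ab}=-k_ak_b\,\bm\alpha_a^*\cdot\bm\alpha_b^*>0 .
\]
Let $S$ be a set of nodes with $j=\sum_{a\in S}k_a$, where $0<j<h$. Put $\xi_a=1/j$ on $S$ and $\xi_a=-1/(h-j)$ off $S$, and let
\[
\gamma=\sum_ak_a\xi_a^2=\frac1j+\frac1{h-j}\le\frac hn .
\]
Let $U(S)$ be the best constant in $(\sum_ak_a\xi_aX_a)^2\le U\,\cE(X)$. We will show that
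\begin{equation}\label{U}
U(S)\le U_0\equiv\frac{\bm\rho^2}{n^2},\qquad
U(\{a\})\le\Big(1-\frac1h\Big)U_0\quad\text{if $k_a=1$ and $a$ is not special}.
\end{equation}

The first inequality says that
\[
\sum_{a\in S}k_a\big(X_a-\av X\big)\ge-2\|X\|\,\frac{j(h-j)}n=2\|X\|\sum_{i<j}x_i .
\]
This is \eqref{dom} for those $j$ at which the $j$ smallest entries fill whole nodes. Between such values the partial sum is linear in $j$ and the bound is convex, so \eqref{dom} holds for all $j$.

For a single node, \eqref{eta} gives $\bm\eta_a^2=(h-k_a)^2\,U(\{a\})/(n^2U_0)$. Special nodes have $\bm\eta_a^2=1$ by symmetry, and so $U=U_0$. For the other nodes \eqref{etabound} follows from \eqref{U}, because $(h-2)^2/(h-1)^2\le1-1/h$.

To prove \eqref{U} we may take $j\le h/2$, since $S$ and its complement have the same $U$. We use Thomson's principle for electrical networks \cite{DS}. If currents $u_e$ on the links have net outflow $k_a\xi_a$ from each node, the Cauchy--Schwarz inequality gives
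\begin{equation}\label{thomson}
U(S)\le\sum_e\frac{u_e^2}{J_e}.
\end{equation}

\subsection{The classical groups}

Lay the nodes out in order along $[0,h]$, giving node $a$ an interval of length $k_a$. Let $u$ be the continuous function with $u(0)=u(h)=0$ and slope $\xi_a$ on that interval. If $u_\pm$ are its values at the ends of the interval, then
\begin{equation}\label{trap}
\frac{k_a}2\,(u_-^2+u_+^2)=\int_a u^2+\frac{k_a^3\xi_a^2}6 .
\end{equation}
Almost every value in the range of $u$ is crossed both upward and downward. The length spent per unit of range is thus at least $j+(h-j)=h$. So the set where $|u|>y$ has length at most $h(1-y)_+$. If $u_*$ is the midpoint of the range, the set where $|u-u_*|>y$ has length at most $h(1-2y)_+$. Integrating against $2y\,dy$ gives
\begin{equation}\label{occ}
\int_0^hu^2\le\frac h3,\qquad\int_0^h(u-u_*)^2\le\frac h{12}.
\end{equation}

\paragraph{$\bm{SU(N)}$.} The diagram is a cycle with $k_a=1$ and $J=1$, and every node is special. Take the currents to be the values of $u-u_*$ at the integers. Eqs.~\eqref{thomson}--\eqref{occ} give
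\[
U\le\frac h{12}+\frac\gamma6\le\frac{h(h+1)}{12n}=U_0 .
\]

\paragraph{$\bm{Sp(2N)}$.} The diagram is a chain with $k_a=1$ and $J=2$, and its two ends are special. The currents are the values of $u$ at the integers, so
\[
U\le\frac12\int u^2+\frac\gamma{12}\le\frac{h(2h-1)}{12n}=U_0 .
\]
If $S$ is a single interior node $a$, put $x=a/n$. Then $u$ covers $[-x,1-x]$ once in each direction, and $\int u^2=h/3-hx(1-x)$. Hence $U_0-U\ge(n^2-1)/2n^2\ge3/8$, whereas $U_0/h\le5/24$.

\paragraph{$\bm{Spin(N)}$, $N\ge7$.} The diagram contains a chain of nodes with $k_a=2$. For even $N$ each end carries a fork of two special nodes, attached with $J=2$. For odd $N$ one fork is replaced by a single non-special node with $k_a=1$. All links outside the forks have $J=4$, and their currents are values of $u$.

Let the slopes in a fork be $\xi,\xi'$ with $|\xi|\ge|\xi'|$, and place the first node outermost in $[0,h]$. The two fork links contribute $(\xi^2+\xi'^2)/2$ to \eqref{thomson}. Using \eqref{trap} on all the other nodes, we find
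\[
\sum_e\frac{u_e^2}{J_e}=\frac18\int_0^hu^2+\frac\gamma{12}+\frac18\sum_{\rm forks}(\xi-\xi')(\xi-2\xi').
\]
A fork contributes to the last sum only if $S$ splits it, and then $(\xi-\xi')(\xi-2\xi')\le3\gamma^2/2$. If $\ell$ forks are split,
\[
24\,U\le h+2\gamma+\frac92\,\ell\gamma^2,\qquad\text{while}\qquad 24\,U_0=\frac{h(h+1)(h+2)}{n^2}\ge h+5+\frac{11}n .
\]
There are three cases to check.
\begin{itemize}
\item For odd $N$ and $j\ge2$, we have $\ell\le1$ and $\gamma\le5/6$, so $2\gamma+\frac92\gamma^2<5$.
\item For even $N$ and $j\ge2$, we have $h\ge6$ and $\gamma\le\frac12+\frac1{h-2}$, so $2\gamma+9\gamma^2\le\frac{13}4+\frac{11}{h-2}+\frac9{(h-2)^2}<5+\frac{11}n$.
\item For the non-special node with $k_a=1$, we have $\ell=0$, so $24U\le h+\frac52<(1-\frac1h)(h+5)$.
\end{itemize}

\subsection{The exceptional groups}

These diagrams are trees. Each current is the total source on one side of its link, so $|u_e|\le1$. A link ending on a leaf with $k_a=1$ carries $|\xi_a|$, which is at most $1/2$ when $j\ge2$. For $j\ge2$, Eq.~\eqref{thomson} then gives the following bounds, where the links to such leaves are underlined:
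\[
\begin{array}{c|c|c|c}
&J_e&\text{bound on }U&U_0\\\hline
G_2&\underline2,\ \underline6&1/6&14/27\\
F_4&\underline2,\ 6,\ 12,\ \underline4&7/16&39/64\\
E_8&\underline2,\ 6,\ 12,\ 20,\ 30,\ 24,\ 8,\ 18&49/72&620/841
\end{array}
\]
A non-special node with $k_a=1$ occurs only for $G_2$ and $F_4$. For that node, $U\le\frac1{18}+\frac16$ and $U\le\frac1{128}+\frac16+\frac1{12}+\frac14$, respectively. Both bounds are below $(1-1/h)U_0$.

For $E_6$ and $E_7$ with $j\ge2$, shift $X$ so that it vanishes at the trivalent node. Then
\[
\Big(\sum_ak_a\xi_aX_a\Big)^2\le\gamma\sum_ak_aX_a^2\le\frac{\gamma}{\lambda_{\rm arm}}\,\cE(X),
\]
where $\lambda_{\rm arm}$ is the lowest eigenvalue of $\cE$, relative to $\sum k_aX_a^2$, on any arm. The arms with labels $(1,2)$, $(1,2,3)$ and $(2)$ have characteristic polynomials $x^2-6x+6$, $x^3-12x^2+36x-24$ and $x-4$.

For $E_6$ this gives $\lambda_{\rm arm}>1$, and $\gamma\le3/5$, so $U<3/5<78/121=U_0$. For $E_7$ it gives $\lambda_{\rm arm}>0.9$, and $\gamma\le9/16$, so $U<5/8<399/578=U_0$. This completes the proof of \eqref{U}.

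\section{Two estimates for the critical mass}

\subsection{The product inequality}\label{app:product}

Let $A_0=A_n=2\delta$, and let $A_i=1-x_i^2$ for $0<i<n$. Also let
\[
B_i=\sin^2\frac{(2i+1)\pi}{2h}=\cos^2\frac{\pi n x_i}{2h},\qquad L(\xi)=\log\big[(1-y)^2+4y\,e^\xi\big].
\]
Multiply the $i$th factor of \eqref{product} by the $(n-i)$th, and factorize $1+y^h$ over the $h$th roots of $-1$. This gives
\[
2\log\prod_i\big(1+y+2\sqrt{\tau y}\,x_i\big)\ge\sum_iL(\log A_i),\qquad 2\log(1+y^h)=\sum_iL(\log B_i).
\]
Setting $y=1$ in the second relation shows that $\prod_i4B_i=4$. The definition of $\delta$ gives $\prod_i4A_i=4$ as well.

For $0<i<n$ we have $A_i\ge B_i$. This amounts to $x\le\sin(\pi nx/2h)$ for $0\le x\le1-2/n$. By concavity it suffices to check the endpoint, where it reads $\cos(3\pi/2h)\ge1-2/n$. That is immediate for $n=2,3$, and it follows from $\cos z\ge1-z^2/2$ for $n\ge4$.

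The function $L$ is convex, and $B_i\ge B_0=B_n$. Therefore
\[
\sum_i\big[L(\log A_i)-L(\log B_i)\big]\ge\sum_iL'(\log B_i)\log\frac{A_i}{B_i}\ge L'(\log B_0)\sum_i\log\frac{A_i}{B_i}=0,
\]
which proves \eqref{product}.

\subsection{The trial parameters}\label{app:trial}

It suffices to treat $\theta=\pi$. For smaller $|\theta|$ we raise $t$ and $\lambda$ by the same amount, which preserves both conditions. So let $t=C+2\delta$ with $C=\cos(\pi/h)$. For $h\le6$ the following choices satisfy \eqref{rouche} and $\varrho+(\lambda-t)^2/t\le2\delta$:
\[
\begin{array}{c|c|c|c|c|c}
h&2\delta&t&\lambda&\varrho&\text{left side of \eqref{rouche}}\\\hline
3&1/4&0.75&0.9&0.22&>1.17\\
4&9/64&0.847\ldots&0.9&0.13&>1.09\\
5&1/12&0.892\ldots&0.9&0.08&>1.04\\
6&0.0508\ldots&0.916\ldots&0.92&0.05&>1.10
\end{array}
\]

For $h\ge7$ take $\lambda=t$ and $\varrho=2\delta$. Using $\frac n{2i}-2\le\frac{n^2}{32i^2}$, the left side of \eqref{rouche} is
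\[
2\prod_{i=1}^n\Big[C-\delta\Big(\frac n{2i}-2\Big)\Big]\ge2\,C^n\Big(1-\frac{\pi^2n^2\delta}{192\,C}\Big).
\]
Raising $n$ by one multiplies $n^2\delta$ by $(1+1/n)^{n+2}/4$, which is below $1$ for $n\ge5$. Hence $n^2\delta<0.57$ for $n\ge6$. Since $-z^{-2}\log\cos z$ is increasing, $C^n\ge\cos^6(\pi/7)>0.534$. With $C>0.9$, the right side exceeds $2\cdot0.534\cdot0.967>1$.

\section{Estimates in the deconfined phase}\label{app:dec}

We prove statements (a) and (b) of Section~\ref{sec:deconfined}. Here $n\ge17$, so $n^2\delta<0.04$. For $t\ge t_{\rm cr}$, Result I gives
\[
t^h\ge(1-2h\delta)\Big(1-\frac{\pi^2}{2h}\Big)>0.72,\qquad\text{so}\qquad|I|<1.4\,\delta .
\]

\subsection{Localization of the ground states}

Let $M$ be a nonconstant ground state, and let $\Phi=F(M)\ge\cos\psi$. The choice $\lambda=t$, $\varrho=1.5\,\delta t$ satisfies \eqref{rouche}, because its left side is at least $1.5\,t^h(1-1.5\,n^2\delta/4)>1$. Eqs.~\eqref{trial} and \eqref{apriori} then give
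\begin{equation}\label{Phi}
1-1.5\,\delta<\frac\Phi t<\frac1{1-2\delta}.
\end{equation}

Put $Y=\re M/\Phi$ and $s=\|M\|/\Phi>0$. We claim that $\min_aY_a<3\delta$. Suppose not. Then \eqref{phases} gives $\prod_aY_a^{k_a}\le1$. By \eqref{F}, \eqref{dom} and \eqref{Phi}, $Y$ dominates
\[
p_i=g_i-1.5\,\delta s^2,\qquad g_i=1+s^2+2sx_i .
\]
We derive a contradiction in each of two ranges of $s$.

\paragraph{The range $s\le1-1/n$.} Here $g_0\ge1/n^2$, and $g_i\ge2/n$ for $i\ge1$. Hence
\[
\prod_i\frac{p_i}{g_i}\ge1-2.25\,n^2\delta s^2\ge e^{-0.1s^2}.
\]
The function $s^{-2}\log(1-s^2)$ is decreasing, so the two end factors obey
\[
\log(g_0g_n)=2\log(1-s^2)\ge-2.26\,s^2\log(0.516\,n).
\]
For the interior factors we use the concavity of $\log(1+s^2+2sx)$ in $x$. Its mean over the interior $x_i$ is at least its mean over $|x|\le1-1/n$, which is at least its mean over $|x|\le1$. The last mean is
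\[
\sum_{l\ge1}\frac{s^{2l}}{l(4l^2-1)}\ge\frac{s^2}3 .
\]
Altogether,
\[
\log\prod_aY_a^{k_a}\ge s^2\Big[\frac{n-1}3-2.26\log(0.516\,n)-0.1\Big].
\]
The bracket exceeds $0.3$ at $n=17$ and increases with $n$. This is a contradiction.

\paragraph{The range $s\ge1-1/n$.} Minimizing over $s$ gives $p_0\ge-1.6\,\delta$, so $p_i\ge4si/n-1.6\,\delta$. Since $\min Y\ge3\delta$, $Y$ also dominates the list
\[
3\delta,\qquad\frac{4s}n-6.2\,\delta,\qquad\frac{4si}n-1.6\,\delta\quad(i=2,\dots,n).
\]
We have $6.2+1.6\sum_{i=2}^n1/i\le1.2\,n$ and $s^n>0.356$. Therefore
\[
\prod_aY_a^{k_a}\ge3s^n\Big(1-\frac{0.3\,n^2\delta}s\Big)>3\cdot0.356\cdot0.987>1,
\]
which is again a contradiction.

\medskip
So some node has $\re M_a<3\delta\Phi$. At that node, \eqref{square} and \eqref{Phi} give
\[
(1-\bm\eta_a^2)+\big|\bm p(M)/t-\bm\eta_a\big|^2<4.6\,\delta<\frac1{4n^2}.
\]
By \eqref{etabound} the node is special, and a center transformation moves it to $a=0$. The inequality then says that $\|v\|<1/(2n)$. Finally, \eqref{reduced} and \eqref{Phi} give $\re\zeta>-1.5\,\delta$. This proves (a).

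\subsection{The small root and its derivatives}

By \eqref{etabound}, $|\bm\eta_0-\bm\eta_a|^2\le q_a$. For $v_0=0$, Eq.~\eqref{eta} then gives $|v_a|\le2\sqrt{q_a}\,\|v\|$. With \eqref{qbounds},
\begin{equation}\label{vbounds}
\frac{|v_a|}{q_a}\le\sqrt n\,\|v\|,\qquad\sum_{a}k_a\frac{|v_a|}{q_a}\le2n\|v\| .
\end{equation}
Here and below, $a$ runs from $1$ to $r$.

Let $\|v\|\le1/(2n)$ and $\re\zeta\ge-5\delta$, and put $m_a=q_a+v_a+\zeta$. Then $|m_a|\ge q_a(1-d_a)$, where $d_a=(|v_a|+5\delta)/q_a$. By \eqref{qbounds} and \eqref{vbounds}, $d_a<1/8$ and $\sum_ak_ad_a\le1.05$. Since $-\log(1-d)\le1.07\,d$ for $0\le d\le1/8$,
\[
|m_a|\ge\tfrac78\,q_a,\qquad\prod_a\Big|\frac{q_a}{m_a}\Big|^{k_a}\le e^{1.07\cdot1.05}<3.1 .
\]
Any solution of the constraint in this half-plane thus has $|\zeta|\le3.1|I|\le4.34\,\delta$. In particular $|\zeta|<|m_a|$. Rouch\'e's theorem on the circle $|\zeta|=5\delta$ shows that there is exactly one solution and that it is simple. It is therefore holomorphic in $v$ and $I$.

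Now differentiate the logarithm of the constraint twice, along a direction $\omega$ with $\omega_0=0$ and $\|\omega\|=1$. With $D=1+\zeta\sum_ak_a/m_a$, we get
\[
\frac{\zeta'}\zeta=-\frac1D\sum_a\frac{k_a\omega_a}{m_a},\qquad
\zeta''=\frac\zeta D\Big[\Big(\frac{\zeta'}\zeta\Big)^2+\sum_ak_a\frac{(\omega_a+\zeta')^2}{m_a^2}\Big].
\]
By \eqref{qbounds}, $|D|\ge1-4.34\cdot\frac87\cdot\frac{n^2\delta}4>0.95$. Applying \eqref{vbounds} to $\omega$ gives $|\zeta'/\zeta|\le2.41\,n$. Hence $|\zeta'|\le7.5\,n|I|$ and $|\zeta'|/q_a<0.11$.

The sum in $\zeta''$ is then at most $\frac{64}{49}(\sqrt n+0.11)(2.11\,n)\le0.69\,n^2$ in modulus. So
\[
|\zeta''|\le\frac{4.34\,\delta}{0.95}\,(5.81+0.69)\,n^2<1.2 .
\]
Finally, at $v=0$ the constraint reads $I=\zeta\prod_a(1+\zeta/q_a)^{k_a}$. Therefore
\[
|\zeta(0)-I|\le|\zeta|\big(e^{n^2|\zeta|/4}-1\big)\le2.5\,n^2|I|^2 .
\]
This proves (b).

\begin{thebibliography}{99}
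\bibitem{DHK} N.~M.~Davies, T.~J.~Hollowood and V.~V.~Khoze, \emph{Monopoles, affine algebras and the gluino condensate}, J.\ Math.\ Phys.\ \textbf{44} (2003) 3640, hep-th/0006011.
\bibitem{Unsal} M.~\"Unsal, \emph{Magnetic bion condensation: a new mechanism of confinement and mass gap in four dimensions}, Phys.\ Rev.\ D \textbf{80} (2009) 065001, arXiv:0709.3269.
\bibitem{AU} P.~C.~Argyres and M.~\"Unsal, \emph{The semi-classical expansion and resurgence in gauge theories: new perturbative, instanton, bion, and renormalon effects}, JHEP \textbf{08} (2012) 063, arXiv:1206.1890.
\bibitem{PSU1} E.~Poppitz, T.~Sch\"afer and M.~\"Unsal, \emph{Continuity, deconfinement, and (super) Yang-Mills theory}, JHEP \textbf{10} (2012) 115, arXiv:1205.0290.
\bibitem{PSU2} E.~Poppitz, T.~Sch\"afer and M.~\"Unsal, \emph{Universal mechanism of (semi-classical) deconfinement and $\theta$-dependence for all simple groups}, JHEP \textbf{03} (2013) 087, arXiv:1212.1238.
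\bibitem{Notes} E.~Poppitz, \emph{Notes on confinement on $\R^3\times\Sone$: from Yang-Mills, super-Yang-Mills, and QCD(adj) to QCD(F)}, arXiv:2111.10423.
\bibitem{Anber} M.~M.~Anber, \emph{$\theta$ dependence of the deconfining phase transition in pure $SU(N_c)$ Yang-Mills theories}, arXiv:1302.2641.
\bibitem{APT} M.~M.~Anber, E.~Poppitz and B.~Teeple, \emph{Deconfinement and continuity between thermal and (super) Yang-Mills theory for all gauge groups}, JHEP \textbf{09} (2014) 040, arXiv:1406.1199.
\bibitem{DN1} M.~D'Elia and F.~Negro, \emph{$\theta$ dependence of the deconfinement temperature in Yang-Mills theories}, Phys.\ Rev.\ Lett.\ \textbf{109} (2012) 072001, arXiv:1205.0538.
\bibitem{DN2} M.~D'Elia and F.~Negro, \emph{Phase diagram of Yang-Mills theories in the presence of a $\theta$ term}, Phys.\ Rev.\ D \textbf{88} (2013) 034503, arXiv:1306.2919.
\bibitem{CFNT} S.~Chen, K.~Fukushima, H.~Nishimura and Y.~Tanizaki, \emph{Deconfinement and $\mathcal{CP}$ breaking at $\theta=\pi$ in Yang-Mills theories and a novel phase for $SU(2)$}, Phys.\ Rev.\ D \textbf{102} (2020) 034020, arXiv:2006.01487.
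\bibitem{GKKS} D.~Gaiotto, A.~Kapustin, Z.~Komargodski and N.~Seiberg, \emph{Theta, time reversal, and temperature}, JHEP \textbf{05} (2017) 091, arXiv:1703.00501.
\bibitem{HPW} K.~Holland, M.~Pepe and U.-J.~Wiese, \emph{The deconfinement phase transition of $Sp(2)$ and $Sp(3)$ Yang-Mills theories in $2+1$ and $3+1$ dimensions}, Nucl.\ Phys.\ B \textbf{694} (2004) 35, hep-lat/0312022.
\bibitem{AP} M.~M.~Anber and E.~Poppitz, \emph{On the global structure of deformed Yang-Mills theory and QCD(adj) on $\R^3\times\Sone$}, arXiv:1508.00910.
\bibitem{FdV} H.~Freudenthal and H.~de~Vries, \emph{Linear Lie Groups}, Academic Press (1969).
\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold, \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed., Springer (2011).
\bibitem{Lovelace} C.~Lovelace, \emph{Universality at large $N$}, Nucl.\ Phys.\ B \textbf{201} (1982) 333.
\bibitem{UY} M.~\"Unsal and L.~G.~Yaffe, \emph{(In)validity of large $N$ orientifold equivalence}, Phys.\ Rev.\ D \textbf{74} (2006) 105019, hep-th/0608180.
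\bibitem{DS} P.~G.~Doyle and J.~L.~Snell, \emph{Random Walks and Electric Networks}, Mathematical Association of America (1984).
\end{thebibliography}

\end{document}
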